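# One-shot multicoloring: an optimal palette below N = Δ³ and a nearly matching lower bound above

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuhn showed that one deterministic communication round can give every node of degree δ a (1−ε)/(δ+1) fraction of O(ε⁻²Δ² log N) colors, where N is the number of identifiers and Δ the maximum degree. For fixed ε and N ≤ Δ³/log Δ we remove the factor log N, which is optimal. For N ≥ (Δ/ε)³ we prove that Kuhn's bound is tight in all three parameters up to a factor log(Δ/ε). We also give a polynomial-time construction with O_ε(Δ² log N) colors, and close the log log n gap in Kuhn's randomized lower bound.

## 1. Previous work and results

Throughout, $N>\Delta\ge2$ and $0<\varepsilon\le1/2$. Implied constants are absolute unless subscripted.

A *view* is a pair $(x,\Gamma)$ with $x\in[N]$, $\Gamma\subseteq[N]\setminus\{x\}$ and $|\Gamma|\le\Delta$. A *one-shot algorithm with $m$ colors* assigns a set $S(x,\Gamma)\subseteq[m]$ to each view, so that $S(x,\Gamma)\cap S(y,\Gamma')=\emptyset$ whenever $y\in\Gamma$ and $x\in\Gamma'$. It has *ratio* $\rho$ if always $|S(x,\Gamma)|\ge\rho m/(|\Gamma|+1)$. Let $K=K(N,\Delta,\varepsilon)$ be the least $m$ that allows ratio $1-\varepsilon$.

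### Previously known

**Upper bound.** The main theorem of Kuhn [K] is
$$K=O(\varepsilon^{-2}\Delta^2\log N).\tag{1}$$
This is also the one-round bound quoted in [BKO]. The restricted min-wise independent permutations of Broder, Charikar, Frieze and Mitzenmacher [BCFM] allow $\log(2N/\Delta)$ in place of $\log N$. I know of no better bound.

**Constructions.** Both proofs are non-constructive. With $d=\lceil\log_\Delta N\rceil$, Kuhn's explicit algorithm uses about $d^2\Delta^2$ colors, but its ratio at degree $\delta$ is only $\Omega(\varepsilon/(d\,\delta^{\varepsilon}))$. Explicit min-wise hash families (see [CHL]) give ratio $1-\varepsilon$ with larger polynomial palettes.

**Lower bounds.** Kuhn proved $\Omega(\Delta^2+\log\log N)$; see also [HKMS]. For ordinary one-round coloring, Szegedy and Vishwanathan [SV] gave bounds that are tight up to polylogarithmic factors. None of these bounds depends on $\varepsilon$.

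An *$(\varepsilon,k)$-min-wise independent family* is a family of permutations of $[N]$ under which each element of each set $I$ with $|I|\le k$ comes first with probability $(1\pm\varepsilon)/|I|$. It is a special, two-sided kind of one-shot algorithm with $k=\Delta+1$. For such families and large $N$, Alon, Itoh and Nagatani [AIN] proved the size bounds
$$\Omega\!\left(\frac{k\log N}{\varepsilon^2\log(1/\varepsilon)}\right)\quad\text{and}\quad\Omega\!\left(\frac{k^2\log N}{\varepsilon\log(1/\varepsilon)}\right).\tag{2}$$

**Randomized algorithms.** On $n$-node graphs, Kuhn proved the upper bound $O(\varepsilon^{-2}\Delta\log n)$ and the lower bound $\Omega(\Delta\log n/\log\log n)$.

### New results

**Theorem 1.** We have
$$K=O\big(\varepsilon^{-10}(\Delta^2+(N\log N)^{2/3})\big).$$
For fixed $\varepsilon$ and $3(\Delta+1)\le N\le\Delta^3/\log\Delta$, we have $K=\Theta(\Delta^2)$.

A proper coloring can serve in place of identifiers, and Linial [L] computes one with $O(\Delta^2\log N)$ colors in one round. So two rounds give ratio $1-\varepsilon$ with $O_\varepsilon(\Delta^2)$ colors whenever $\log N\le\Delta/\log\Delta$.

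**Theorem 2.** If $\Delta/\varepsilon\ge10^7$ and $N\ge(\Delta/\varepsilon)^3$, then
$$K=\Omega\!\left(\frac{\Delta^2\log N}{\varepsilon^2\log(\Delta/\varepsilon)}\right).$$
This holds even if every node only has to receive a $(1-\varepsilon)/(\Delta+1)$ fraction of the colors.

The same bound therefore holds for $(\varepsilon,\Delta+1)$-min-wise independent families. When $\varepsilon=\Delta^{-\Theta(1)}$, it exceeds both bounds in (2) by a polynomial factor.

**Theorem 3.** Fix $\varepsilon$.

(a) An algorithm of ratio $1-\varepsilon$ with $O(\varepsilon^{-11}\Delta^2\log N)$ colors can be constructed deterministically in time polynomial in $N$.

(b) If $N\le\Delta^d$ for an integer $d$, there is an algorithm of ratio $(1-\varepsilon)/d$ with $O(\varepsilon^{-9}d^2\Delta^2)$ colors. Its local running time is polynomial in $\Delta$ and $d$.

For the last theorem, nodes also exchange private random strings. As in Kuhn's algorithm and lower bound, adjacent nodes never output the same color, but a node may fail to obtain one.

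**Theorem 4.** Fix $\tau\in(0,1)$. Let $n$ be large, $\ln n\le\Delta\le n^{1-\tau}$, and $m\le\tau\Delta\ln n/200$. For every randomized one-shot algorithm with $m$ colors, there is a graph on the identifiers $[n]$, of maximum degree at most $\Delta$, on which some node gets no color with probability at least $1-\exp(-n^{\tau/3})$.

For fixed $\varepsilon$, the optimal randomized palette in this range therefore has size $\Theta(\Delta\log n)$.

## 2. A condition on pairs suffices

The proof of (1) takes a union bound over all views. We show by convexity that it is enough to control pairs of identifiers.

Let $\lambda$ be the least power of two with $\lambda\ge15/\varepsilon$. Put $L=\lceil\ln\lambda\rceil$ and $B=2\lambda^2L^2$. For a positive integer $t$, let
$$A_t=[t],\qquad A'_t=\{t'\in[t]:t'\equiv t \pmod B\}.$$
Let $\Lambda\ge1$. A multiset $H$ of maps $[N]\to[q]$ is *$\Lambda$-balanced* if, for uniform $h\in H$, every $h(x)$ is uniform and
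$$\Pr[h(y)\in A\mid h(x)=t]\le\Lambda|A|/q\qquad(x\ne y,\ t\in[q],\ A\in\{A_t,A'_t\}).\tag{3}$$

**Lemma 5.** If $H$ is $\Lambda$-balanced and $q\ge2\Lambda\lambda L\Delta$, there is a one-shot algorithm of ratio $(1-14/\lambda)/\Lambda$ with $O(\lambda^6L^4|H|)$ colors.

For $\Lambda=1+1/\lambda$, this ratio is at least $1-\varepsilon$.

*Proof.* **The algorithm.** Consider maps $\xi:\mathbb Z_B\to[\lambda]$. For $b\in\mathbb Z_B$ and disjoint $P,Q\subseteq\mathbb Z_B\setminus\{b\}$, let $E(b,P,Q)$ be the event that $\xi(b)<\xi(p)$ for all $p\in P$ and $\xi(b)\le\xi(p)$ for all $p\in Q$. There are at most $B3^B$ such events.

Put $\zeta=1/(\lambda^2L)$. By Hoeffding's inequality and a union bound, there is a multiset $\Xi$ of $O(B/\zeta^2)=O(\lambda^6L^4)$ maps in which the frequency of each event is at least its probability under a uniform map, minus $\zeta$. The multiset $\Xi$ depends only on $\varepsilon$ and can be found by exhaustive search.

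The colors are the pairs $(h,\xi)\in H\times\Xi$. In color $(h,\xi)$, the *key* of $x$ is $(\xi(h(x)\bmod B),\,h(x))$. A node takes the color if its key is lexicographically strictly smaller than all its neighbors' keys. Adjacent nodes get disjoint sets, and isolated nodes get all colors. Fix a view $(x,\Gamma)$ with $|\Gamma|=\delta\ge1$.

**A fixed map $h$.** Let $t=h(x)$ and $Z=|\{y\in\Gamma:h(y)\le t\}|$. Call $h$ *clean* if no $y\in\Gamma$ has $h(y)\in A'_t$.

Suppose $h$ is clean, and let $b=t\bmod B$. Let $P$ be the set of residues of the values $h(y)\le t$ with $y\in\Gamma$. Let $Q$ be the set of residues of the remaining neighbors' values, with $P\cup\{b\}$ removed. Then $x$ takes $(h,\xi)$ exactly when $E(b,P,Q)$ holds. Since $|P|\le Z$ and $|Q|\le\delta-Z$, conditioning on $\xi(b)=\lambda+1-j$ shows that under a uniform map this event has probability at least $\Phi(Z)$, where
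$$\Phi(z)=\frac1\lambda\sum_{j=2}^{\lambda}\Big(\frac j\lambda\Big)^{\delta}\Big(1-\frac1j\Big)^{z}.$$

**Properties of $\Phi$.** The function $\Phi$ is convex and decreasing on $[0,\infty)$. It satisfies $\Phi(0)\le\min\{1,\frac1\lambda+\frac1{\delta+1}\}$ and $\Phi(z)\le\Phi(0)e^{-z/\lambda}$. Using $\ln\frac j{j-1}\le\frac1{j-1}$,
$$\int_0^\delta\Phi\ \ge\ \sum_{j=1}^\lambda\frac{j-1}\lambda\Big[\Big(\frac j\lambda\Big)^\delta-\Big(\frac{j-1}\lambda\Big)^\delta\Big]\ \ge\ \int_0^1\Big(s-\frac1\lambda\Big)\delta s^{\delta-1}\,ds=\frac\delta{\delta+1}-\frac1\lambda.$$
Put $z_0=\min\{\delta,\lambda L\}$. If $z_0<\delta$, then $\Phi(0)\le2/\lambda$, so $\int_{z_0}^\infty\Phi\le2e^{-L}\le2/\lambda$. In all cases,
$$\int_0^{z_0}\Phi\ge\frac\delta{\delta+1}-\frac3\lambda,\qquad z_0\Phi(0)\le2L.\tag{4}$$

**Averaging over $h$.** Put $\kappa=\Lambda\delta/q\le1/(2\lambda L)$ and $t_0=\lfloor z_0/\kappa\rfloor\le q$. Condition on $h(x)=t$, where $t\le t_0$. By (3), $\mathbb EZ\le\kappa t$, and
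$$\Pr[h\text{ is not clean}]\le\kappa\lceil t/B\rceil\le z_0/B+\kappa\le1/(\lambda L).$$
By Jensen's inequality, $x$ takes the color with conditional probability at least $\Phi(\kappa t)-\Phi(0)/(\lambda L)-\zeta$.

Let $f$ be the fraction of colors that $x$ takes. Each $t$ has probability $1/q$, so by (4),
$$\Lambda\delta f\ \ge\ \kappa\sum_{t=1}^{t_0}\Phi(\kappa t)-\frac{z_0\Phi(0)}{\lambda L}-z_0\zeta\ \ge\ \int_\kappa^{z_0}\Phi-\frac3\lambda\ \ge\ \frac\delta{\delta+1}-\frac7\lambda.$$
The last expression is at least $(1-14/\lambda)\,\delta/(\delta+1)$. ∎

## 3. Upper bounds

### Proof of the upper bound in Theorem 1

We use Denniston's maximal arcs [D], and include the short proof.

**Lemma 6 (Denniston).** Let $2\le r\le q$ be powers of two. There is a set $\mathcal D\subseteq\mathbb F_q^2$ of $(r-1)q+r$ points with at most $r$ points on each affine line.

*Proof.* Let $\varphi$ be a quadratic form on $\mathbb F_q^2$ that vanishes only at $0$. Let $R\subseteq\mathbb F_q$ be an additive subgroup of order $r$, and put $\mathcal D=\varphi^{-1}(R)$.

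On a line through $0$, the map $s\mapsto\varphi(sv)=s^2\varphi(v)$ is a bijection. So the line has $r$ points of $\mathcal D$, and $|\mathcal D|=1+(q+1)(r-1)$.

On any other line, $s\mapsto\varphi(p+sv)=\varphi(p)+cs+\varphi(v)s^2$ is $\mathbb F_2$-affine, at most two-to-one, and never zero. Its image is therefore the complement of a subgroup of index two. This image contains at most half of $R$, so the line has at most $r$ points of $\mathcal D$. ∎

**Parameters.** If $\ln N<\lambda$, or if $N$ is below an absolute constant, then (1) gives $K=O(\lambda^3\Delta^2)$. So assume that $\ln N\ge\lambda$ and that $N$ is large.

Put $r=4\lambda$. Let $w$ and $q$ be the least powers of two with
$$w\ge30rB\ln N,\qquad q\ge\max\{4\lambda L\Delta,\ (Nw)^{1/3}\}.$$
Then $w=O(\ln^5N)$, so $r(w+1)\le q\le N^2$. Also $q=O(\lambda L(\Delta+(N\log N)^{1/3}))$.

**The family.** Take $\mathcal D$ from Lemma 6 and an additive subgroup $W\subseteq\mathbb F_q$ of order $w$. Since $q^3/w\ge N$, we can encode the identifiers by distinct triples $(a_x,b_x,c_x)\in\mathbb F_q^3$, with $c_x$ in a fixed set of coset representatives of $W$. For $s=(s_1,s_2)\in\mathcal D$, put
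$$f_s(x)=a_xs_1+b_xs_2+c_x.$$
For $x\ne y$, write $d_s=f_s(y)-f_s(x)$. Then
$$\text{for each }e\in W,\text{ at most }r\text{ points }s\in\mathcal D\text{ have }d_s=e.\tag{5}$$
Indeed, if $(a_x,b_x)\ne(a_y,b_y)$, these points lie on a line. Otherwise $d_s=c_y-c_x\notin W$.

Fix a bijection $\pi:W\to[w]$. Independently for each $s\in\mathcal D$, extend it to a uniformly random bijection $\pi_s:\mathbb F_q\to[q]$. Let $H$ consist of the maps
$$h_{s,z}(x)=\pi_s(f_s(x)+z),\qquad s\in\mathcal D,\ z\in\mathbb F_q.$$
Each $h(x)$ is uniform. Given $h(x)=t$, the point $s$ is uniform and $h(y)$ equals
$$Y_s=\pi_s(\pi_s^{-1}(t)+d_s).$$

**Balance.** Fix $x,y,t,A$ as in (3). We count the points $s$ with $Y_s\in A$.

*Case $t\le w$.* For $t'\in A$, the equation $Y_s=t'$ says that $d_s=\pi^{-1}(t')-\pi^{-1}(t)\in W$. By (5), the count is at most $r|A|\le\frac r{r-1}|\mathcal D||A|/q$.

*Case $t>w$.* Here $|A|\ge w/B$. By (5), at most $r$ points have $d_s=0$. Consider any other $s$. We have $Y_s=t'$ exactly when $\pi_s^{-1}(t)=\pi_s^{-1}(t')-d_s$, which is impossible for $t'=t$. For $t'\ne t$, given $\pi_s^{-1}(t')$, the element $\pi_s^{-1}(t)$ is uniform on at least $q-w-1$ values. These points therefore contribute a sum of independent indicators with mean at most
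$$\mu:=\frac{|\mathcal D||A|}{q-w-1},\qquad\text{and}\qquad\mu\ge\frac{(r-1)w}B\ge15r^2\ln N.$$
By the Chernoff bound, this sum exceeds $(1+1/r)\mu$ with probability at most $e^{-\mu/(3r^2)}\le N^{-5}$.

There are at most $2N^2q\le2N^4$ choices of $(x,y,t,A)$, so some choice of the $\pi_s$ avoids all these events. For that choice, every count in the second case is at most
$$r+\Big(1+\frac1r\Big)\mu\ \le\ \Big(1+\frac2r\Big)\mu\ \le\ \frac{r+2}{r-1}\cdot\frac{|\mathcal D||A|}q.$$

Since $\frac{r+2}{r-1}\le1+\frac1\lambda$, the family $H$ is $(1+1/\lambda)$-balanced. It has at most $rq^2$ members. Lemma 5 gives ratio $1-\varepsilon$ with $O(\lambda^9L^6(\Delta^2+(N\log N)^{2/3}))$ colors. ∎

### Proof of Theorem 3

Let $G$ be an abelian group of order $q$. Suppose that maps $f_s:[N]\to G$, $s\in\Sigma$, satisfy
$$C(x,y,e):=|\{s:f_s(y)-f_s(x)=e\}|\le\Lambda|\Sigma|/q\qquad(x\ne y,\ e\in G).\tag{6}$$
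Identify $G$ with $[q]$. The $q|\Sigma|$ translates $f_s+z$ then form a $\Lambda$-balanced family.

**(a)** We use conditional expectations, in the spirit of [PR]. Put $\eta=1/\lambda$, $q=4\lambda L\Delta$, $G=\mathbb Z_q$, $\mu=\lceil3\lambda^2\ln(N^2q)\rceil$ and $|\Sigma|=q\mu$. Let
$$\Psi=\sum_{x\ne y}\sum_{e\in G}(1+\eta)^{C(x,y,e)}.$$
If the values $f_s(x)$ are independent and uniform, then
$$\mathbb E\Psi\le N^2q\exp(\eta\mu)\le\exp\big((\eta+\eta^2/3)\mu\big)\le(1+\eta)^{(1+\eta)\mu}.$$
Given any partial assignment, the conditional expectation of each term is an explicit product over $s$, so it can be computed exactly in polynomial time. Fix the values one at a time without increasing the conditional expectation of $\Psi$. At the end, (6) holds with $\Lambda=1+\eta$. Lemma 5 gives $O(\lambda^6L^4q^2\mu)=O(\varepsilon^{-11}\Delta^2\log N)$ colors.

**(b)** We use polynomials, as in [L, K]. Let $q$ be the least power of two with $q\ge2d\lambda L\Delta$. Give the identifiers distinct polynomials $p_x\in\mathbb F_q[s]$ of degree at most $d$ with zero constant term. Then $f_s(x)=p_x(s)$, $s\in\mathbb F_q$, satisfies (6) with $\Lambda=d$. Lemma 5 gives ratio at least $(1-\varepsilon)/d$ with $O(\lambda^8L^6d^2\Delta^2)$ colors. ∎

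## 4. Deterministic lower bounds

Following [K], let $\mathrm{Bad}_\alpha(x)$ be the set of $y\ne x$ such that $x$ never takes color $\alpha$ when $y$ is a neighbor. Two facts are immediate.

* **(i)** If $\alpha\in S(x,\Gamma)$, then $\Gamma\cap\mathrm{Bad}_\alpha(x)=\emptyset$.
* **(ii)** If $x\ne y$, then $y\in\mathrm{Bad}_\alpha(x)$ or $x\in\mathrm{Bad}_\alpha(y)$.

### The lower bound in Theorem 1

This is a variant of the known $\Omega(\Delta^2)$ arguments [K, HKMS]. Call $x$ *rich* if $\mathrm{Bad}_\alpha(x)=\emptyset$ for at least $m/(2\Delta+2)$ colors. By (ii), at most $2\Delta+2$ identifiers are rich. Put $j=\lfloor\Delta/2\rfloor$ and choose a set $I$ of $j+1$ identifiers that are not rich.

By (ii), some $x\in I$ has at most $m/(j+1)$ colors with $\mathrm{Bad}_\alpha(x)\cap I=\emptyset$. Form $\Gamma$ from $I\setminus\{x\}$ by adding one element of each of these sets $\mathrm{Bad}_\alpha(x)$ that is nonempty. By (i), $x$ would get fewer than $m/(2\Delta+2)$ colors in $(x,\Gamma)$, so we must have $|\Gamma|>\Delta$. Hence $m>(j+1)(\Delta-j)\ge\Delta^2/4$. ∎

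### Proof of Theorem 2

We turn the algorithm into $N$ vectors with small inner products and then bound their dimension. Below, $\alpha$ is a uniformly random color.

**Step 1: the worst distribution of neighbors.** For a probability distribution $\nu$ on $[N]\setminus\{x\}$, put
$$F_x(\nu)=\mathbb E_\alpha\big(1-\nu(\mathrm{Bad}_\alpha(x))\big)^\Delta.$$
Taking $\Gamma$ to be the set of $\Delta$ independent samples from $\nu$ and using (i) gives $F_x(\nu)\ge(1-\varepsilon)/(\Delta+1)$.

Let $\nu_x$ minimize $F_x$, and define
$$a_x(\alpha)=1-\nu_x(\mathrm{Bad}_\alpha(x)),\qquad\theta_x=\mathbb E_\alpha\big[a_x^{\Delta-1}-a_x^\Delta\big].$$
The derivative of $F_x$ at $\nu_x$ towards the point mass at any $y\neq x$ is nonnegative. This says that
$$\mathbb E_\alpha\big[a_x^{\Delta-1}\,\mathbf 1[y\in\mathrm{Bad}_\alpha(x)]\big]\le\theta_x.$$
Adding the same inequality with $x$ and $y$ exchanged and using (ii),
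$$\mathbb E_\alpha\min\{a_x,a_y\}^{\Delta-1}\le\theta_x+\theta_y\qquad(x\ne y).\tag{7}$$

**Step 2: the vectors.** Let $U$ be uniform on $[0,1]$ and independent of $\alpha$, and put $T=U^{1/(\Delta-1)}$. In the $L^2$ space of functions of $(\alpha,U)$, define
$$v_x=\mathbf 1[T\le a_x(\alpha)],\qquad g=1-T,\qquad u_x=v_x-g.$$
The left side of (7) is $\langle v_x,v_y\rangle$. Direct integration gives
$$\|g\|^2=\frac2{\Delta(\Delta+1)},\qquad\langle v_x,g\rangle=\theta_x+\frac{F_x(\nu_x)}\Delta\ge\theta_x+\frac{1-\varepsilon}2\|g\|^2.$$
The terms $\theta_x$ and $\theta_y$ cancel when we expand $\langle u_x,u_y\rangle$, so
$$\langle u_x,u_y\rangle\le\varepsilon\|g\|^2\le\gamma:=2\varepsilon/\Delta^2\qquad(x\ne y).\tag{8}$$

Let $\bar u$ and $\bar v$ be the averages of $u_x$ and $v_x$ over any set of at least $N/2$ identifiers. Since $\|u_x\|\le1$, (8) gives $\|\bar u\|^2\le\gamma+2/N\le4\varepsilon/\Delta^2$. Thus
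$$\|\bar u\|\le2\sqrt\varepsilon/\Delta,\qquad\|\bar v\|\le\|g\|+\|\bar u\|\le3/\Delta.\tag{9}$$
Averaging over all of $[N]$ gives $\mathbb E_x\|v_x\|^2=\langle\bar v,1\rangle\le3/\Delta$. So $X=\{x:\|v_x\|^2\le6/\Delta\}$ has at least $N/2$ elements. From now on all averages are over $X$, and (9) still applies. For $x\in X$,
$$\|u_x\|^2+\gamma\le\|v_x\|^2+\|g\|^2+\gamma\le8/\Delta.\tag{10}$$

**Step 3: projection to dimension $m$.** The orthogonal projection of $u_x$ onto the functions of $\alpha$ alone is $z_x=a_x^{\Delta-1}-1/\Delta$. We claim that
$$\sigma^2:=\mathbb E_x\|z_x\|^2\ge10^{-4}/\Delta.\tag{11}$$
Since $v_x=\mathbf 1[U\le a_x^{\Delta-1}]$,
$$\sigma^2=\langle\bar v,2U\rangle-\frac2\Delta\langle\bar v,1\rangle+\frac1{\Delta^2}.$$
As $\Delta/\varepsilon\ge10^7$, one of the following cases holds.

*Case $\varepsilon\le10^{-3}$.* Write $\bar v=g+\bar u$. We have $\langle g,2U\rangle=1/(2\Delta-1)$ and $\langle g,1\rangle=1/\Delta$. By (9),
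$$\sigma^2=\frac1{2\Delta-1}-\frac1{\Delta^2}+2\Big\langle\bar u,U-\frac1\Delta\Big\rangle\ge\frac1{6\Delta}-\frac{4\sqrt\varepsilon}\Delta,$$
which implies (11).

*Case $\Delta\ge10^4$.* Step 1 and (9) give $\frac1{3\Delta}\le\langle\bar v,1\rangle\le\frac3\Delta$. With $\eta=18^{-2}$, Cauchy–Schwarz gives $\langle\bar v,\mathbf 1[U\le\eta]\rangle\le3\sqrt\eta/\Delta=\frac1{6\Delta}$. Hence
$$\langle\bar v,\mathbf 1[U>\eta]\rangle\ge\frac1{6\Delta}.\tag{12}$$
It follows that $\sigma^2\ge\frac1{972\Delta}-\frac6{\Delta^2}$, which again implies (11).

**Step 4: moments.** This step uses the classical tensor-power method of Welch [W]. Let $k\ge1$ be the largest integer with $(\Delta/\varepsilon)^{2k+1}\le N$. Let $s=\langle u_x,u_y\rangle$ for independent uniform $x,y\in X$.

Every moment $\mathbb Es^j=\|\mathbb E_xu_x^{\otimes j}\|^2$ is nonnegative, and odd powers are increasing. Using (8) when $x\ne y$ and (10) when $x=y$,
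$$(2k+1)\gamma\,\mathbb Es^{2k}\le\mathbb E(s+\gamma)^{2k+1}\le(2\gamma)^{2k+1}+\frac2N\Big(\frac8\Delta\Big)^{2k+1}\le3(4\gamma)^{2k+1}.$$
Therefore $\mathbb Es^{2k}\le(8\gamma)^{2k}$.

For a bound in the other direction, let $M=\mathbb E_x\,z_x^{\otimes k}(z_x^{\otimes k})^*$. This operator is positive semidefinite. Its range consists of symmetric tensors, so its rank is at most $\binom{m+k-1}k\le(e(1+m/k))^k$. Its trace is $\mathbb E_x\|z_x\|^{2k}\ge\sigma^{2k}$. Orthogonal projection does not increase norms, so
$$\mathbb Es^{2k}\ge\|\mathbb E_xz_x^{\otimes2k}\|^2=\operatorname{tr}(M^2)\ge\frac{(\operatorname{tr}M)^2}{\operatorname{rank}M}\ge\Big(\frac{\sigma^4}{e(1+m/k)}\Big)^k.$$

Comparing the two bounds and using (11),
$$e\Big(1+\frac mk\Big)\ge\Big(\frac{\sigma^2}{8\gamma}\Big)^2\ge\Big(\frac{\Delta}{16\cdot10^4\,\varepsilon}\Big)^2.$$
The right side exceeds $2e$, so $m=\Omega(k\Delta^2/\varepsilon^2)$. Finally, $5k\ge2k+3>\log N/\log(\Delta/\varepsilon)$. ∎

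## 5. Proof of Theorem 4

Like Kuhn, we use Harris's inequality: increasing events in a product space are positively correlated. The gain comes from averaging the logarithm of the failure probability one color at a time.

Choose $\lfloor n^{\tau/2}\rfloor$ disjoint groups of $\ell=\lfloor n^{1-\tau/2}\rfloor$ identifiers. For large $n$, we have $\ell\ge\max\{2m,\Delta\}$. Consider one group $I$ and fix its random strings. Define $\mathrm{Bad}_\alpha(x)\subseteq I$ using only views inside $I$. Then (i) and (ii) hold.

Let $X$ be the set of $x\in I$ for which every $\mathrm{Bad}_\alpha(x)$ is nonempty. By (ii), $|X|\ge\ell-m\ge\ell/2$.

Fix $\alpha$ and sort $X$ by increasing $|\mathrm{Bad}_\alpha(x)|$. By (ii), the first $i$ sizes sum to at least $\binom i2$. So the $i$-th size is at least $\max\{1,(i-1)/2\}\ge i/3$. With $p=\Delta/(2\ell)$, it follows that
$$\sum_{x\in X}-\ln\big(1-e^{-p|\mathrm{Bad}_\alpha(x)|}\big)\le\int_0^\infty-\ln(1-e^{-pt/3})\,dt=\frac{\pi^2\ell}\Delta.\tag{13}$$

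Choose $x\in I$ uniformly, and put each other element of $I$ into $\Gamma$ independently with probability $p$. By Harris's inequality, Jensen's inequality and (13), the probability that $\Gamma$ meets every $\mathrm{Bad}_\alpha(x)$ is at least
$$\frac12\,\mathbb E_{x\in X}\prod_\alpha\big(1-e^{-p|\mathrm{Bad}_\alpha(x)|}\big)\ge\frac12e^{-2\pi^2m/\Delta}\ge\frac12n^{-\tau/10}.$$
Also $\Pr[|\Gamma|>\Delta]\le e^{-\Delta/6}\le n^{-1/6}$. So with probability at least $\frac14n^{-\tau/10}$, the pair $(x,\Gamma)$ is a view that receives no color.

The distribution of $(x,\Gamma)$ does not depend on the random strings. Averaging over the strings, some fixed view inside $I$ receives no color with probability at least $\frac14n^{-\tau/10}$.

Realize one such view as a star in each group, and leave all other nodes isolated. The stars use independent strings. All their centers receive a color with probability at most $\exp(-\frac14n^{-\tau/10}\lfloor n^{\tau/2}\rfloor)\le\exp(-n^{\tau/3})$. ∎

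## 6. What remains open

The powers of $1/\varepsilon$ in Theorems 1 and 3 are worse than in (1), and I have not optimized them.

For large $N$, a factor $\log(\Delta/\varepsilon)$ remains between (1) and Theorem 2. Improving (1) for all $N$ would require progress on cover-free families, for the following reason. In the proof of Theorem 2 with $\Delta\ge10^4$, put $R_x=\{\alpha:a_x(\alpha)^{\Delta-1}>\eta\}$ for $x\in X$.

* By (12), these sets have average size $\Omega(m/\Delta)$. By the definition of $X$, each has size $O(m/\Delta)$.
* By (9), $\mathbb E_x\theta_x\le\langle\bar v,g\rangle=O(\Delta^{-2})$.

Markov's inequality and (7) then give $\Omega(N)$ sets of size $\Omega(m/\Delta)$ with pairwise intersections $O(m/\Delta^2)$. For a small constant $c>0$, none of them is covered by $c\Delta$ others. A bound $K=o(\Delta^2\log N)$ for all large $N$ would thus beat the classical $O(\Delta^2\log N)$ bound for cover-free families, which to my knowledge is still the best known.

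## References

* [AIN] N. Alon, T. Itoh, T. Nagatani. On (ε,k)-min-wise independent permutations. *Random Structures & Algorithms* 31 (2007).
* [BKO] A. Balliu, F. Kuhn, D. Olivetti. Improved distributed fractional coloring algorithms. arXiv:2112.04405.
* [BCFM] A. Broder, M. Charikar, A. Frieze, M. Mitzenmacher. Min-wise independent permutations. *J. Comput. Syst. Sci.* 60 (2000).
* [CHL] X. Chen, S. Huang, X. Li. Explicit min-wise hash families with optimal size. arXiv:2510.10431.
* [D] R. H. F. Denniston. Some maximal arcs in finite projective planes. *J. Combin. Theory* 6 (1969).
* [HKMS] D. Hefetz, F. Kuhn, Y. Maus, A. Steger. Polynomial lower bound for distributed graph coloring in a weak LOCAL model. arXiv:1607.05212.
* [K] F. Kuhn. Local multicoloring algorithms: computing a nearly-optimal TDMA schedule in constant time. STACS 2009; arXiv:0902.1868.
* [L] N. Linial. Locality in distributed graph algorithms. *SIAM J. Comput.* 21 (1992).
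* [PR] E. Porat, A. Rothschild. Explicit nonadaptive combinatorial group testing schemes. *IEEE Trans. Inform. Theory* 57 (2011).
* [SV] M. Szegedy, S. Vishwanathan. Locality based graph coloring. STOC 1993.
* [W] L. R. Welch. Lower bounds on the maximum cross correlation of signals. *IEEE Trans. Inform. Theory* 20 (1974).
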